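\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclicity to all orders]
{On the cyclicity, to all orders, of period annuli of quasi-homogeneous and Hamiltonian Li\'enard vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of limit cycles which bifurcate from a period annulus of a polynomial Li\'enard system, explicitly and independently of the order of the first non-vanishing Melnikov function. The limit cycles may surround any number of equilibria. Outside an explicit exceptional case, this Melnikov function is the integral of a rational one-form whose degree does not depend on the order. If the damping and the restoring force have degrees $m$ and $n$, the cyclicity is at most $mn/2$ for the quasi-homogeneous centers considered, and $O(mn)$ for the annuli of a given hyperelliptic Hamiltonian. As applications, we bound the cyclicity of the annulus in the complete unfolding of a nilpotent center with weights $(1,p)$, $p$ even, and we solve the center-focus problem at infinity for the corresponding Li\'enard systems.
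\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X_\lambda$ be an analytic family of planar polynomial vector fields, and let $U$ be an open period annulus of $X_0$. The \emph{cyclicity} $Cycl(U,X_\lambda)$ is the supremum, over compact sets $K\subset U$, of the maximal number of limit cycles of $X_\lambda$ which tend to $K$ as $\lambda\to0$. Along an analytic arc $\lambda(\e)$, $\lambda(0)=0$, the Poincar\'e map is either the identity or has the form
$$
P(h,\e)=h+\e^kM_k(h)+O(\e^{k+1}),\qquad M_k\not\equiv0 .
$$
To bound the cyclicity, one has to bound the number of zeros of the \emph{Melnikov function} $M_k$ for all arcs and all orders $k$ at once.

Gavrilov, He and Xiao \cite{GHX} estimated this number for every quasi-homogeneous center and every $k$. Their estimate grows with $k$, as do those of Iliev \cite{I}, Gavrilov and Iliev \cite{GI}, and Benditkis and Novikov \cite{BN}. The reason is that each step of Fran\c{c}oise's algorithm \cite{F} raises the degree of the form to be integrated. Such estimates give no explicit bound for the cyclicity, and the relevant values of $k$ are in general unknown, see \cite{MNOP}. The finiteness theorem of \cite{GN}, and the uniform finiteness announced in \cite{OAI}, are not effective. In \cite[Section 5]{GHX} the dependence on $k$ is removed in one example, a family of linear deformations of $d(x^4/4+y^2/2)=0$, by computing three Melnikov functions.

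Here we remove it, in arbitrary degree, for the generalized Li\'enard systems
\begin{equation}\label{lienard}
X_\lambda:\quad \dot x=\varphi(y)-F(x),\qquad \dot y=-g(x),
\end{equation}
$$
\deg F\le m+1,\qquad \deg g\le n .
$$
The parameters are all the coefficients of the real polynomials $F$, $g$ and $\varphi$. The degree of $\varphi$ is bounded, but does not enter the results. We put $G(x)=\int_0^xg$, and mark by the index $0$ the data of $X_0$. The unperturbed field is of one of two types:
\begin{itemize}
\item[(Q)] the quasi-homogeneous center
$$
\dot x=y^{2q-1}-ax^p,\qquad \dot y=-x^{2p-1},
$$
where $p,q\ge1$ are integers, and either $a=0$, or $q=1$, $p$ is even and $pa^2<4$. Here $U=\R^2\setminus\{0\}$;
\item[(H)] the Hamiltonian field $\dot x=y$, $\dot y=-g_0(x)$, where $g_0$ is any polynomial. Here $U$ is any of its period annuli.
\end{itemize}

For cycles around a single equilibrium the theory is classical. Cherkas \cite{Che} showed that the return map is governed by the difference of the values of $F$ at two roots of $G(x)=z$. His criterion was extended to degenerate points in \cite{GT} and made algebraic in \cite{Chr}. It was used in \cite{CL,BZ} to count small limit cycles by means of intersection numbers. All this relies on the monotonicity of $G$ on each side of the equilibrium. That property is lost when a degenerate center splits, or when the annulus surrounds several equilibria. The polynomial version of Fran\c{c}oise's algorithm may then fail too, as it does for the eight-loop \cite{JMP}.

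We show that Cherkas' difference still governs the return map. We carry out the substitution $z=G(x)$ in the complex domain, away from the critical points of $G_0$. It creates poles, but the holonomy around them is trivial, because the original equation is regular there. An averaging argument then reduces $M_k$, for any $k$, to a single integral, and B\'ezout's theorem bounds the degree of the integrand.

The results have two limits. They concern the family \eqref{lienard}; we obtain no explicit bound independent of $k$ for arbitrary polynomial perturbations. They also leave open an exceptional case. For (Q) this is the case in which $p/q$ is an odd integer. For (H) it can occur only if $G_0=\alpha T^2+\beta$ for a polynomial $T$ and constants $\alpha,\beta$.

The plan of the paper is the following. In Section \ref{s2} we study the integrals of rational forms over the unperturbed orbits. Section \ref{s3} contains the formula for $M_k$, Theorem \ref{formula}. The main results are stated in Section \ref{s4}. Theorem \ref{mainQ} gives $Cycl(U,X_\lambda)\le mn/2$ in the case (Q). Theorem \ref{mainH} reduces the case (H), to all orders, to Abelian integrals of degree $O(mn)$. In Section \ref{s5} we treat complete unfoldings of nilpotent centers and the center-focus problem at infinity.

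\section{Quasi-homogeneous and Hamiltonian Li\'enard vector fields}\label{s2}

The orbits of \eqref{lienard} are the leaves of
$$
\omega=dG(x)+(\varphi(y)-F(x))\,dy=0 .
$$
In both cases we shall have $\omega_0=V\,dH$ on $U$, with $V>0$. We denote by $\gamma_h$ the periodic orbit in $U$ on which $H=h$, oriented by the flow.

Let $Z\subset\C$ be a finite set, and suppose that $\gamma_h$ is transverse to the vertical lines over the real points of $Z$. The \emph{indented cycle} $\Gamma_h$ is obtained by replacing a short arc of $\gamma_h$ at each crossing by the lift, to the complex leaf, of a small semicircle in the upper half of the $x$-plane. In the integrals below, $Z$ contains the finite poles of the integrand.

\subsection{Quasi-homogeneous vector fields}

In the case (Q), the form $\omega_0$ is quasi-homogeneous of degree $2p$ for the Euler field $E=x\partial_x+\frac pq\,y\partial_y$. The function
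$$
V=\omega_0(E)=x^{2p}+\frac pq\,y\,(y^{2q-1}-ax^p)
$$
is positive on $U$, so the orbits turn around the origin. They are symmetric with respect to $x=0$, hence closed. The form $\omega_0/V$ is closed and vanishes on the orbits. It is therefore equal to $dH$ for a function $H$ which is analytic on $U$ and even in $x$, with $E(H)=1$. We normalize $H(x,0)=\log|x|$ and write $r=e^h$.

Let $\gamma^+$ be the part of $\gamma_0$ in $x>0$, and put
$$
\kappa(s)=-\int_{\gamma^+}\frac{x^s\,dy}{V},\qquad \operatorname{Re}s>0 .
$$

\begin{proposition}\label{kappa}
The function $\kappa$ extends meromorphically to $\C$. For every odd integer $j$ it is finite at $j$, and
\begin{equation}\label{moment}
\oint_{\Gamma_h}\frac{x^j\,dy}{V}=-2\kappa(j)\,r^{\,j+p/q-2p}.
\end{equation}
If $p/q$ is not an odd integer, then $\kappa(j)\ne0$ for all odd $j$.
\end{proposition}

\begin{proof}
By quasi-homogeneity we may take $h=0$. Near each of its two points on $x=0$, the orbit is the graph of an even analytic function of $x$. On this graph $dy/V=\sum_l b_lx^{l-1}dx$, where $l$ runs over the positive even integers. For small $\eta>0$,
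$$
\int_0^\eta\frac{x^s\,dy}{V}=\sum_l\frac{b_l\,\eta^{s+l}}{s+l}.
$$
This gives the continuation, with poles only at even integers. If $s=j$ is odd, the integral from $-\eta$ to $\eta$ along a semicircle is twice this sum. The arcs in $x\ge\eta$ and in $x\le-\eta$ contribute equally, since the reflection changes both the sign of $x^j$ and the orientation. This proves \eqref{moment}.

If $a=0$, then $V=1$ on $\gamma_0$, and Euler's integral gives
$$
\kappa(s)=2\Big(\frac qp\Big)^{\frac1{2q}}\,
\frac{\Gamma(1+\frac1{2q})\,\Gamma(1+\frac s{2p})}{\Gamma(1+\frac1{2q}+\frac s{2p})}.
$$
Its zeros are the numbers $-p/q-2pl$, $l=1,2,\dots$. They are odd integers only if $p/q$ is one.

Now let $q=1$ and let $p$ be even. Put $v=x^p$ and $d\tau=x^{p-1}dt$ on $\gamma^+$. Then
$$
\frac{dv}{d\tau}=p(y-av),\qquad \frac{dy}{d\tau}=-v,\qquad \frac{dV}{d\tau}=-paV .
$$
With $\alpha=pa/2$ and $\beta=\sqrt{p-\alpha^2}$ we get $v=C_1e^{-\alpha\tau}\sin\beta\tau$ and $V=C_2e^{-2\alpha\tau}$ for $0\le\tau\le\pi/\beta$, where $C_1,C_2>0$. Set $\nu=1+s/p$ and $b=(2-\nu)\alpha/\beta$. By Cauchy's beta integral \cite[(5.12.6)]{NIST},
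$$
\frac{\beta C_2}{C_1^\nu}\,\kappa(s)=\int_0^\pi e^{b\theta}\sin^\nu\theta\,d\theta
=\frac{\pi e^{\pi b/2}\,\Gamma(\nu+1)}{2^\nu\,\Gamma(1+\frac{\nu+ib}2)\,\Gamma(1+\frac{\nu-ib}2)} .
$$
When $s$ is odd, $b$ and $\nu$ are real and $\nu\notin\Z$. None of the three Gamma factors then has a pole, so $\kappa(s)\neq0$.
\end{proof}

In the case (Q) we set $x_\pm(z)=\pm(2pz)^{1/2p}$ for $z>0$. These are the real roots of $G_0(x)=z$.

\subsection{Hamiltonian vector fields}

In the case (H) we take $V=1$ and $H=y^2/2+G_0(x)$. Let $d=\deg G_0$, and let $\Sigma\subset\C$ be the set of critical values of $G_0$. The oval $\gamma_h$ meets the $x$-axis at two simple roots $x_-(h)<x_+(h)$ of $G_0=h$, and $G_0<h$ between them.

We call $U$ \emph{exceptional} if it surrounds more than one equilibrium, counted with multiplicity, and
\begin{equation}\label{square}
G_0=\alpha T^2+\beta,\qquad T(x_+)\equiv-T(x_-)
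\end{equation}
for some $\alpha,\beta\in\C$ and $T\in\C[x]$. For instance, there is no exceptional annulus if $d$ is odd, or if $G_0$ is generic, or for the eight-loop.

To decide when an integral vanishes, we use the monodromy method of the polynomial moment problem; compare \cite{CM,GP}, which treat polynomial forms on hyperelliptic curves. We need the following result.

\begin{theorem}[Pakovich and Muzychuk {\cite[Theorem 3.1]{PM}}]\label{PM}
Let $\mathcal G$ be a permutation group of $\Z/d$ containing $i\mapsto i+1$. Let $\mathcal D$ be the set of divisors $e$ of $d$ such that the residue classes modulo $e$ are blocks of $\mathcal G$. Let $V_e\subset\Q^d$ be the space of $e$-periodic vectors. For $e\in\mathcal D$, let $U_e$ be the orthogonal complement in $V_e$ of the sum of the $V_f$, where $f\in\mathcal D$ runs over the proper divisors of $e$. Then the $U_e$ are mutually orthogonal, and every $\mathcal G$-invariant subspace of $\Q^d$ is a sum of some of them.
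\end{theorem}

\begin{proposition}\label{nonzero}
Let $R$ be a rational function whose finite poles lie in $G_0^{-1}(\Sigma)$, and suppose that $\delta=R(x_+)-R(x_-)\not\equiv0$. If $\oint_{\Gamma_h}R(x)\,dy$ vanishes on an interval, then \eqref{square} holds.
\end{proposition}

\begin{proof}
Fix $h_0\notin\Sigma$ inside the interval. Let $\ell$ be the indented segment from $x_-(h_0)$ to $x_+(h_0)$; on it $\operatorname{Re}G_0\le h_0$. For $h$ slightly greater than $h_0$, the hypothesis reads
\begin{equation}\label{abel}
\int_{h_0}^h\frac{\delta(z)\,dz}{\sqrt{h-z}}+\int_\ell\frac{R\,dG_0}{\sqrt{h-G_0}}=0 .
\end{equation}
We continue this identity along a ray from $h_0$ which goes into $\operatorname{Re}h>h_0$ and avoids $\Sigma$. Far out on the ray, the roots of $G_0=z$ can be numbered $x_i$, $i\in\Z/d$, so that the monodromy at infinity is $i\mapsto i+1$, and $x_+=x_0$, $x_-=x_s$. For a primitive $d$-th root of unity $\zeta$ we have convergent expansions
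$$
R(x_i)=\sum_j\rho_j\,\zeta^{ij}z^{j/d},\qquad
\delta=\sum_j\rho_j(1-\zeta^{sj})z^{j/d}.
$$
No integer power of $z$ occurs in $\delta$.

Fix a large $z_1$ on the ray, and write $(1-t)^{-1/2}=\sum b_lt^l$. For $\mu\notin\Z$ and $|h|>|z_1|$,
$$
\int_{z_1}^h\frac{z^\mu\,dz}{\sqrt{h-z}}
=\frac{\sqrt\pi\,\Gamma(\mu+1)}{\Gamma(\mu+\frac32)}\,h^{\mu+\frac12}
-\sum_{l\ge0}\frac{b_l\,z_1^{\mu+l+1}}{\mu+l+1}\,h^{-l-\frac12}.
$$
This is clear for $\mu>-1$, and follows in general by continuation in $\mu$. We may sum over the exponents $\mu$ of $\delta$, because they stay at distance at least $1/d$ from $\Z$. The remaining parts of \eqref{abel} have the form $h^{-1/2}$ times a function holomorphic at infinity. Hence the coefficient of each $h^{\mu+1/2}$ is zero. So $\delta$ contains only exponents for which $\Gamma(\mu+\frac32)=\infty$, and these are half-integers:
$$
\rho_j(1-\zeta^{sj})=0\quad\text{unless } j/d\in\tfrac12+\Z .
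$$
As $\delta\not\equiv0$, we conclude that $d$ is even, $s$ is odd, and
\begin{equation}\label{relations}
\begin{gathered}
\sum_i(-1)^iR(x_i)\not\equiv0,\\
R(x_0)+R(x_1)-R(x_s)-R(x_{s+1})\equiv0 .
\end{gathered}
\end{equation}

Apply Theorem \ref{PM} to the monodromy group of $G_0$ and to the invariant subspace
$$
L=\Big\{v\in\Q^d:\ \sum v_iR(x_i)\equiv0\Big\}.
$$
Let $e$ be the least even element of $\mathcal D$. Its proper divisors in $\mathcal D$ are odd. Hence $U_e\otimes\C$ contains the vectors $((-1)^i)_i$ and $(\theta^i)_i$, where $\theta$ is a primitive $e$-th root of unity. Suppose that $e>2$. The pairing of $(\theta^i)_i$ with the second relation in \eqref{relations} is $(1+\theta)(1-\theta^s)\ne0$. So $L$ is not orthogonal to $U_e$, and therefore contains it. This contradicts the first line of \eqref{relations}.

Thus $e=2$: the even and the odd indices form two blocks. By L\"uroth's theorem, $G_0$ is a quadratic polynomial in a polynomial whose fibers are these blocks. Completing the square gives \eqref{square}, since $s$ is odd.
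\end{proof}

\subsection{Folding the periodic orbits}

We use L\"uroth's theorem in the following form \cite[Section 1.2]{S}: a subfield of $\R(x)$ which contains $\R$ and a non-constant polynomial is equal to $\R(W)$ for a polynomial $W$, and the polynomials in it belong to $\R[W]$. In both cases (Q) and (H), we define $W$ by
$$
\R(W)=\{R\in\R(x):\ R(x_+)\equiv R(x_-)\}.
$$
Then $G_0=\Psi(W)$ for a polynomial $\Psi$, and $F_0\in\R[W]$. In the case (Q) we take $W=x^2$. The form $\omega_0$ and the functions $V$, $H$ descend under the map
$$
\pi(x,y)=(w,y),\qquad w=W(x).
$$

\begin{lemma}\label{fold}
The set $\pi(\gamma_h)$ is a compact arc in a leaf of the descended foliation.
\end{lemma}

\begin{proof}
In the case (Q) it is the image of the right half of $\gamma_h$. The descended form does not vanish at its end points, because $y\ne0$ there. In the case (H), we have $\Psi\le h$ on the interval $W([x_-,x_+])$, with equality only at $W(x_-)=W(x_+)$. Since $\Psi'\ne0$ at this point, it is an end point of the interval. The part of the curve $y^2/2+\Psi(w)=h$ over the interval is therefore a smooth arc.
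\end{proof}

\section{Melnikov functions of any order}\label{s3}

\subsection{The Poincar\'e--Pontryagin formula revisited}

All transversals are parametrized by $H$, so that all the holonomy maps below are the identity at $\e=0$. Note that conjugation by a map $\mathrm{id}+O(\e)$ does not change a map $\mathrm{id}+O(\e^k)$ modulo $\e^{k+1}$.

\begin{lemma}\label{PP}
Let $\Omega_\e$ and $\Omega'_\e$ be analytic families of holomorphic one-forms near a loop $\Gamma$ in a complex leaf of $\omega_0=V\,dH$. Suppose that $\Omega_0=\Omega'_0=\omega_0$ and $\Omega_\e-\Omega'_\e=\e^k\eta+O(\e^{k+1})$. Then their holonomy maps along $\Gamma$ satisfy
$$
\mathrm{Hol}(\Omega_\e)-\mathrm{Hol}(\Omega'_\e)=-\e^k\oint_\Gamma\frac\eta V+O(\e^{k+1}).
$$
\end{lemma}

\begin{proof}
The holonomy of $\Omega'_\e+t\,\e^{-k}(\Omega_\e-\Omega'_\e)$ is analytic in $(\e,t)$. Its derivative in $t$ at $(0,0)$ is $-\oint_\Gamma\eta/V$, by the classical first order formula. Put $t=\e^k$.
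\end{proof}

The reduction to arcs is due to Roussarie \cite{R} and Gavrilov \cite{G}. We recall the part that we need.

\begin{lemma}\label{arcs}
Suppose that, along every analytic arc with $P\not\equiv\mathrm{id}$, the first non-vanishing Melnikov function has at most $N$ zeros, counted with multiplicity. Then $Cycl(U,X_\lambda)\le N$.
\end{lemma}

\begin{proof}
Suppose that $L$ limit cycles tend to a compact subset of $U$. Then the semianalytic set
$$
\{(\lambda,h_0,h_1,\dots,h_L):\ h_1<\dots<h_L,\ P(h_0,\lambda)\ne h_0,\ P(h_i,\lambda)=h_i\ (i\ge1)\}
$$
has a limit point with $\lambda=0$. The curve selection lemma gives an analytic arc in this set which tends to that point. Along it, $\e^{-k}(P-h)$ has $L$ distinct zeros and tends to $M_k$. By the Weierstrass preparation theorem, $M_k$ has at least $L$ zeros counted with multiplicity.
\end{proof}

\subsection{Calculation of the Melnikov functions}

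Fix an analytic arc in the family \eqref{lienard}, with form $\omega_\e$. On each compact subset of $\{x\in\C: g_0(x)\ne0\}$, and for small $\e$, the equation
$$
G(\xi,\e)=G_0(x)
$$
has a unique holomorphic solution $\xi(x,\e)=x+O(\e)$. Put
$$
\Phi(x,\e)=F(\xi(x,\e),\e)=\sum_{i\ge0}\e^i\Phi_i(x).
$$
Solving for $\xi$ order by order, we see that each $\Phi_i$ is a real rational function whose finite poles are zeros of $g_0$. Moreover $\Phi_0=F_0\in\R[W]$. Cherkas' difference is
$$
\Delta(z,\e)=\Phi(x_+(z),\e)-\Phi(x_-(z),\e),
$$
the difference of the values of $F$ at the two roots of $G(x,\e)=z$ which are close to $x_\pm(z)$. Its order in $\e$ is the least $k$ such that $\Phi_k\notin\R(W)$.

For $R\in\R(x)$, consider the average over the fibers of $W$,
$$
\langle R\rangle(x)=\frac1{\deg W}\sum_{W(x')=W(x)}R(x')\ \in\R(W).
$$
Let $S=W(\{g_0=0\})\subset\C$ and $Z=W^{-1}(S)$. In the case (Q) we have $Z=\{0\}$. In the case (H) we have $Z\subset G_0^{-1}(\Sigma)$, and we take $h\notin\Sigma$.

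\begin{theorem}\label{formula}
Suppose that $\Phi_0,\dots,\Phi_{k-1}\in\R(W)$, and let $R=\Phi_k-\langle\Phi_k\rangle$. Then
\begin{equation}\label{Mk}
P(h,\e)=h+\e^k\oint_{\Gamma_h}\frac{R(x)\,dy}{V}+O(\e^{k+1}).
\end{equation}
In the case {\rm(H)}, the form $R\,dy$ has zero residue at every point of the affine complex curve $H=h$.
\end{theorem}

\begin{proof}
Write $\sum_{i\le k}\e^i\langle\Phi_i\rangle=B(W,\e)$. The form
$$
\bar\omega_\e=d\Psi(w)+(\varphi(y,\e)-B(w,\e))\,dy
$$
is holomorphic for $w\notin S$. Let $\Omega_\e$ be the pull-back of $\omega_\e$ by $(x,y)\mapsto(\xi(x,\e),y)$. For $x\notin Z$ we have
\begin{equation}\label{compare}
\begin{aligned}
\Omega_\e&=dG_0+(\varphi(y,\e)-\Phi(x,\e))\,dy\\
&=\pi^*\bar\omega_\e-\e^kR(x)\,dy+O(\e^{k+1}).
\end{aligned}
\end{equation}
There $\pi$ is a local biholomorphism, because $W'$ divides $g_0$.

\emph{Step 1: the holonomy around a pole.} Consider a point $(w_0,y_0)$ with $w_0\in S$. In the case (Q), let it be an end point of $\pi(\gamma_h)$. In the case (H), let it be any complex point with $y_0^2/2+\Psi(w_0)=h$. In both cases the coefficient of $dy$ in $\bar\omega_0$ is not zero there, so the nearby leaves are graphs over $w$. Let $A_\e$ be the holonomy of $\bar\omega_\e$ along a small loop around this point in its leaf. We claim that
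\begin{equation}\label{trivial}
A_\e=\mathrm{id}+O(\e^{k+1}).
\end{equation}

Let $c$ be a root of $W=w_0$, of multiplicity $e_c$, and let $\sigma_c$ be a small loop around $(c,y_0)$ in the leaf of $\omega_0$. The equation $dy/dx=-g/(\varphi-F)$ is holomorphic at $(c,y_0)$, so its solutions are single-valued near $c$. The holonomy of $\omega_\e$ along $\sigma_c$ is therefore the identity, and so is that of $\Omega_\e$. The loop $\pi(\sigma_c)$ turns $e_c$ times around $w_0$. By \eqref{compare} and Lemma \ref{PP}, the $e_c$-th iterate of $A_\e$ is
$$
A_\e^{e_c}=\mathrm{id}-\e^k\oint_{\sigma_c}\frac{R\,dy}V+O(\e^{k+1}).
$$
Since $A_0=\mathrm{id}$, iteration multiplies the first non-zero term of $A_\e-\mathrm{id}$ by $e_c$. Hence $A_\e=\mathrm{id}+\e^k\tau+O(\e^{k+1})$, where
\begin{equation}\label{tau}
e_c\,\tau=-\oint_{\sigma_c}\frac{R\,dy}V .
\end{equation}
Sum this over the roots $c$ of $W=w_0$. The left side becomes $\tau\deg W$. The right side becomes zero, because $dy/V$ descends and $\langle R\rangle=0$. So $\tau=0$, which is \eqref{trivial}. Now \eqref{tau} gives the assertion on residues.

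\emph{Step 2: the holonomy along the cycle.} By Lemma \ref{fold}, $\pi(\gamma_h)$ has a simply connected neighborhood in its complex leaf. We choose it so that it meets $\{w\in S\}$ only on $\pi(\gamma_h)$. If the indentations are small, the loop $\pi(\Gamma_h)$ lies in this neighborhood and avoids $\{w\in S\}$. It is thus a product of conjugates of the loops of Step 1 and of their inverses. By \eqref{trivial}, the holonomy of $\pi^*\bar\omega_\e$ along $\Gamma_h$ is $\mathrm{id}+O(\e^{k+1})$.

By \eqref{compare} and Lemma \ref{PP}, the holonomy of $\Omega_\e$ along $\Gamma_h$ is given by the right side of \eqref{Mk}. It is conjugate to the holonomy of $\omega_\e$ by a map $\mathrm{id}+O(\e)$. The latter holonomy is $P$, since $\Gamma_h$ is homotopic to $\gamma_h$ in the leaf of $\omega_0$.
\end{proof}

In particular, if $\Delta\equiv0$, then the theorem applies for every $k$ with $R=0$, and $P\equiv\mathrm{id}$.

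\section{The cyclicity of the period annulus}\label{s4}

We use B\'ezout's theorem in the following form: the intersection multiplicities of two plane curves at their isolated common points add up to at most the product of the degrees.

\subsection{Perturbed quasi-homogeneous vector fields}

\begin{theorem}\label{mainQ}
Let $X_0$ be of type {\rm(Q)}, and suppose that $p/q$ is not an odd integer. Along an analytic arc in the family \eqref{lienard}, $P\equiv\mathrm{id}$ if and only if $\Delta\equiv0$. Otherwise, let $k$ be the order of $\Delta$ in $\e$, and let $\sum_jc_jx^j$ be the odd part of the Laurent polynomial $\Phi_k$. Then the first non-vanishing Melnikov function is
\begin{equation}\label{MkQ}
M_k=-2\,r^{\,p/q-2p}\sum_{j\ \mathrm{odd}}\kappa(j)\,c_j\,r^j,
\end{equation}
and it has at most $[mn/2]$ zeros in $r>0$, counted with multiplicity. Consequently
$$
Cycl(U,X_\lambda)\le\Big[\frac{mn}2\Big].
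$$
\end{theorem}

\begin{proof}
Here $R=\sum c_jx^j\not\equiv0$. Theorem \ref{formula} and Proposition \ref{kappa} give \eqref{MkQ} and show that $M_k\not\equiv0$.

Let $L$ be the difference between the highest and the lowest exponent of $R$. It is the number of zeros of $R$ in $\C\setminus\{0\}$. Choose a compact annulus centered at $0$ which contains them in its interior. On it,
$$
\e^{-k}\big(\Phi(x,\e)-\Phi(-x,\e)\big)\longrightarrow 2R(x)\qquad(\e\to0).
$$
Fix a small $\e\neq0$. By Hurwitz's theorem, $\Phi(x,\e)-\Phi(-x,\e)$ has $L$ zeros in the annulus, counted with multiplicity. Consider the polynomials
\begin{equation}\label{hat}
\widehat F=\frac{F(X)-F(X')}{X-X'},\qquad \widehat G=\frac{G(X)-G(X')}{X-X'},
\end{equation}
of degrees at most $m$ and $n$. The map $x\mapsto(\xi(x,\e),\xi(-x,\e))$ embeds the annulus in the curve $\widehat G=0$. On its image $X\ne X'$ and $g(X)\neq0$, so $d\widehat G\ne0$. Each of the zeros is therefore an isolated common point of $\widehat F=0$ and $\widehat G=0$, and its multiplicity is the intersection multiplicity. Hence $L\le mn$.

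All the exponents of $R$ are odd, so the sum \eqref{MkQ} has at most $[mn/2]+1$ terms. We conclude by Descartes' rule of signs and Lemma \ref{arcs}.
\end{proof}

\begin{proposition}\label{lower}
If in addition $a=0$ and $m\ge1$, then
$$
Cycl(U,X_\lambda)\ge\max\Big\{\Big[\frac n2\Big],\ \Big[\frac m2\Big]+p-1\Big\}.
$$
In particular, for $m=1$ the cyclicity is exactly $[n/2]$.
\end{proposition}

\begin{proof}
Take $F=\e x^2+\e^2F_1$ and $G=G_0+\e G_1$, where $F_1$ and $G_1$ are odd polynomials of degrees at most $m+1$ and $n+1$. Then $\xi=x-\e x^{1-2p}G_1+O(\e^2)$. So $\Phi_1=x^2$ and
$$
\Phi_2=F_1-2x^{2-2p}G_1 .
$$
Since $n\ge2p-1$, this is an arbitrary odd Laurent polynomial with exponents between $3-2p$ and $\max\{m+1,\,n+3-2p\}$. By \eqref{MkQ}, $M_2$ can have the stated number of simple positive zeros, and each of them produces a limit cycle.
\end{proof}

\subsection{Perturbed Hamiltonian vector fields}

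Let $\mathcal Z(d,e)$ be the maximal number of zeros, counted with multiplicity, of a non-zero Abelian integral $\oint_{\gamma_h}\eta$ on a period annulus, where $H=y^2/2+G_0$ has degree $d$ and $\eta$ is a polynomial one-form of degree at most $e$. This is the quantity of the first order theory. It is bounded explicitly in \cite{BNY}. By \cite{BD}, $\mathcal Z(d,e)\le C(d)\,e$ with an explicit $C(d)$. A polynomial bound is announced in \cite{Poly}.

\begin{theorem}\label{mainH}
Let $X_0$ be of type {\rm(H)}, and let $U$ be a non-exceptional period annulus. Put $N=(m+1)(n+1)$ and $\chi(h)=\prod_{z\in\Sigma}(h-z)$. Along an analytic arc in the family \eqref{lienard}, $P\equiv\mathrm{id}$ if and only if $\Delta\equiv0$. Otherwise, the order $k$ of the first non-vanishing Melnikov function is the order of $\Delta$ in $\e$, and
$$
\chi(h)^{N+1}M_k(h)=\oint_{\gamma_h}\eta
$$
for a polynomial one-form $\eta$ of degree at most $(N+1)d^2$. Consequently
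$$
Cycl(U,X_\lambda)\le\mathcal Z\big(d,(N+1)d^2\big)\le 2d^2C(d)\,(m+1)(n+1).
$$
\end{theorem}

We first bound the poles of the function $R$ of Theorem \ref{formula}.

\begin{lemma}\label{poles}
The poles of $R$, including the one at infinity, have order at most $N$.
\end{lemma}

\begin{proof}
Let $C$ be an irreducible component of the curve $W(x)=W(x')$, and consider the rational function $f=\Phi_k(x)-\Phi_k(x')$ on $C$. Suppose that it is not constant, and let $L$ be its degree. For generic $c$, the equation $f=c$ has $L$ distinct simple solutions, at which $g_0(x)g_0(x')\ne0$. Near them, $C$ coincides with the smooth curve $G_0(x)=G_0(x')$. Since $\Phi_i\in\R(W)$ for $i<k$, the function $\e^{-k}(\Phi(x,\e)-\Phi(x',\e))$ tends to $f$ there. For small $\e\ne0$, the substitution $X=\xi(x,\e)$, $X'=\xi(x',\e)$ thus yields $L$ isolated solutions of
$$
G(X)=G(X'),\qquad F(X)-F(X')=c\,\e^k .
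$$
Hence $L\le N$. The poles of $f$ on the normalization of the projective closure of $C$ therefore have order at most $N$. It follows that $f=O(|x-x_0|^{-N})$ as $x\to x_0\in\C$, and $f=O(|x|^N)$ as $x\to\infty$. It remains to note that $R(x)$ is the average of $\Phi_k(x)-\Phi_k(x')$ over the roots $x'$ of $W(x')=W(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainH}]
Suppose that $\Delta$ has finite order $k$. Then $R(x_+)\not\equiv R(x_-)$, and Theorem \ref{formula} gives $M_k=\oint_{\Gamma_h}R\,dy$. If \eqref{square} does not hold, then $M_k\not\equiv0$ by Proposition \ref{nonzero}.

Otherwise $U$ surrounds a single non-degenerate center, and Cherkas' argument applies. Near the center write $G=z(\e)+v^2/2$, with a coordinate $v$ which is analytic in $(x,\e)$. The odd part of $F$ in $v$ is $\e^kf(v)+O(\e^{k+1})$, where $f\not\equiv0$ is odd and analytic at $0$. Without this part the system is reversible, and its return map is the identity. By Lemma \ref{PP}, $M_k=\oint f(v)\,dy$ on the small circles $v^2+y^2=\mathrm{const}$. The lowest term of $f$ shows that $M_k\not\equiv0$.

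We now remove the poles. On the curve $H=h$ we have $R\,dy=-Rg_0\,dx/y$ and
$$
d\Big(\frac y{(x-c)^l}\Big)=-\frac{(x-c)g_0+2l(h-G_0)}{(x-c)^{l+1}}\,\frac{dx}y .
$$
At each pole $c$ of $R$ we subtract multiples of these exact forms, for $l=N-1,\dots,1$, until the pole is at most simple. Each step involves one division by $h-G_0(c)$, where $G_0(c)\in\Sigma$. It creates no other finite pole in $x$, and it keeps the coefficients bounded as $h\to\infty$. The residues are zero by Theorem \ref{formula}, so no simple pole remains. Therefore
$$
\chi(h)^NM_k(h)=\oint_{\gamma_h}B_1(x,h)\,\frac{dx}y,
$$
where $B_1$ is a polynomial with $\deg_xB_1\le N+d-1$ and $\deg_hB_1\le N(d-1)$.

Finally, $g_0$ divides $\chi(G_0)$. So $\chi(h)=g_0B_2(x)+2(h-G_0)B_3(x,h)$ with polynomials $B_2$ and $B_3$, and on the curve
$$
\chi(h)\,\frac{dx}y=-B_2\,dy+yB_3\,dx .
$$
With $H$ in place of $h$, the right side has degree at most $(d-1)^2$. We take for $\eta$ the real part of $B_1(x,H)\,(-B_2\,dy+yB_3(x,H)\,dx)$. Its degree is at most
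$$
N+d-1+Nd(d-1)+(d-1)^2\le(N+1)d^2 .
$$
The identity extends to $h\in\Sigma$ by continuity, and Lemma \ref{arcs} gives the bound for the cyclicity.
\end{proof}

\section{Applications}\label{s5}

In this section $p$ is even, $pa^2<4$, and $X_0$ is the nilpotent center
\begin{equation}\label{nilpotent}
\dot x=y-ax^p,\qquad\dot y=-x^{2p-1},
\end{equation}
which is quasi-homogeneous with weights $(1,p)$.

\subsection{The complete unfolding of a nilpotent center}

\begin{theorem}\label{unfolding}
Let $X_\lambda$ be the unfolding of \eqref{nilpotent} by all the monomial vector fields whose weighted degree does not exceed that of $X_0$. Then
$$
Cycl(U,X_\lambda)\le\Big[\frac{(p-1)(2p-1)}2\Big].
$$
If $a=0$, the cyclicity is at least $\frac{3p}2-2$.
\end{theorem}

\begin{proof}
The unfolding is $\dot x=by+A(x)$, $\dot y=C(x)+B(x)y$, where $\deg A\le p$, $\deg B\le p-1$ and $\deg C\le2p-1$. The change of variable $Y=by-\int_0^xB$ is the identity at $\lambda=0$, and it gives
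$$
\dot x=Y+A+\int_0^xB,\qquad \dot Y=bC-AB .
$$
This has the form \eqref{lienard} with $m=p-1$ and $n=2p-1$. Apply Theorem \ref{mainQ} and Proposition \ref{lower}.
\end{proof}

For $p=2$ and $a=0$ the cyclicity is thus exactly one. For deformations which are linear in $\e$, this is the result of \cite[Section 5]{GHX}.

\subsection{The center-focus problem at infinity}

Consider the Li\'enard systems
\begin{equation}\label{infinity}
\begin{gathered}
\dot x=y-F(x),\qquad\dot y=-g(x),\\
F=ax^p+\cdots,\qquad g=x^{2p-1}+\cdots,
\end{gathered}
\end{equation}
where the dots stand for arbitrary terms of lower degree, which need not be small. Their large orbits turn around the origin. We refer to \cite{DH} for the behavior of Li\'enard systems at infinity, and to \cite{CDKL} for recent work on the center-focus problem at infinity. The next theorem is the analogue at infinity of the criterion of \cite{Che,Chr}.

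\begin{theorem}\label{atinfinity}
\begin{itemize}
\item[(i)] All sufficiently large orbits of \eqref{infinity} are periodic if and only if $F,G\in\R[T]$ for a real polynomial $T$ of even degree.
\item[(ii)] Within the family \eqref{infinity}, at most $[(p-1)(2p-1)/2]$ limit cycles bifurcate from infinity at any given system.
\end{itemize}
\end{theorem}

\begin{proof}
The scaling $(x,y)\mapsto(sx,s^py)$ and a change of time replace $F$ and $G$ by $s^pF(x/s)$ and $s^{2p}G(x/s)$. This is an analytic arc through \eqref{nilpotent}, with parameter $s$. Let $\mathbf d(s)$ be its displacement at the point $(1,0)$. For small real $s\ne0$, the orbit of \eqref{infinity} through $(1/s,0)$ is periodic if and only if $\mathbf d(s)=0$.

Let $\psi(u)=u+O(1)$ be the solution of $G(\psi)=u^{2p}/2p$ near infinity, and put
$$
D(s)=\tfrac12\,s^p\big(F(\psi(1/s))-F(\psi(-1/s))\big).
$$
This function is odd and holomorphic at $0$. Along the arc, $\xi=s\psi(x/s)$, and the odd part of $\Phi$ is $x^pD(s/x)$. By Theorem \ref{mainQ}, $\mathbf d\equiv0$ if $D\equiv0$, while
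$$
D=cs^k+\cdots\quad\text{implies}\quad \mathbf d=-2\kappa(p-k)\,c\,s^k+\cdots .
$$
Hence $\mathbf d\equiv0$ if and only if $D\equiv0$.

(i) The germ $\sigma:\psi(u)\mapsto\psi(-u)$ is the only germ $-x+O(1)$ at infinity which preserves $G$. The identity $D\equiv0$ means that it also preserves $F$. In that case write $\R(F,G)=\R(T)$ with a polynomial $T$. Then $F,G\in\R[T]$ and $T\circ\sigma=T$, so $\deg T$ is even. Conversely, a polynomial $T$ of even degree is preserved by some germ $-x+O(1)$. If $F,G\in\R[T]$, this germ is $\sigma$, and $D\equiv0$.

(ii) Put $N=(p-1)(2p-1)$. Homogenize the polynomials \eqref{hat} in degrees $p-1$ and $2p-1$. The projective curve $\widehat G=0$ is smooth at $[1:-1:0]$, and is parametrized nearby by
$$
s\mapsto[\,s\psi(1/s):s\psi(-1/s):s\,].
$$
On this branch, $\widehat F$ equals $D(s)$ times a non-vanishing function. So if $D\not\equiv0$, it has at most $N$ zeros, counted with multiplicity, in a small disc around $0$. The disc can be chosen locally uniformly in the coefficients.

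By curve selection, as in Lemma \ref{arcs}, we may assume that the coefficients move along an analytic arc with parameter $\e$, and that $\mathbf d(s,\e)\not\equiv0$. Then $D(s,\e)\not\equiv0$ as well. Write
$$
\begin{aligned}
D&=\e^l\big(cs^k+O(s^{k+1})+O(\e)\big),\\
\mathbf d&=\e^{l'}\big(c's^{k'}+O(s^{k'+1})+O(\e)\big),
\end{aligned}
$$
with $cc'\ne0$. By Hurwitz's theorem, $k\le N$. Apply Theorem \ref{mainQ} to the arc $s=t$, $\e=t^\nu$, where $\nu$ is large. The odd part of $\Phi$ begins with $c\,x^{p-k}t^{\nu l+k}$, so $\mathbf d(t,t^\nu)$ has order $\nu l+k$. This holds for all large $\nu$, hence $l'=l$ and $k'=k$.

Thus, for small $\e\neq0$, at most $N$ zeros of $\mathbf d(\cdot,\e)$ are close to $0$. One of them is $s=0$. Each large limit cycle accounts for two others, since it crosses both halves of the $x$-axis. There are therefore at most $(N-1)/2=[N/2]$ such cycles.
\end{proof}

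\end{document}
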